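\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\uh}{\mathbin{\upharpoonright}}
\newcommand{\pair}[1]{\langle #1\rangle}

\begin{document}
\title[Safe bets and c.e.\ degrees]{Safe bets and computably enumerable degrees without integer-valued randoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real is integer-valued random if no computable strategy with whole-number wagers makes an unbounded profit on its bits. Barmpalias, Downey and McInerney used a $\mathbf{0}'''$ priority argument to produce a high$_2$ c.e.\ degree that contains no such real. We give a short proof, with no priority construction, of a stronger statement: every non-high c.e.\ degree bounds a c.e.\ degree which has the same jump and contains no integer-valued random. Their theorem follows on applying this to any c.e.\ degree that is high$_2$ but not high. We also give a short proof of their characterization of the c.e.\ degrees that compute integer-valued randoms.
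\end{abstract}

\maketitle

\section{Introduction}

Suppose that a gambler at a coin-tossing table has an adviser who is never wrong, but who is slow and may think about a given toss forever. The gambler can sit out a round, but cannot hold up the game indefinitely. So she fixes a deadline for each round, stakes a dollar if the advice arrives in time, and otherwise passes. She never loses a bet, and she grows rich provided that infinitely many deadlines are met.

There are two separate problems here: finding the adviser, and choosing the deadlines. We show that keeping them apart reduces a difficult theorem about randomness in the computably enumerable (c.e.) degrees to three short lemmas.

\subsection{Martingales and integer wagers}
A \emph{martingale} is a function $M$ from binary strings to non-negative reals such that $2M(\sigma)=M(\sigma0)+M(\sigma1)$. Its \emph{wager} at $\sigma$ is $|M(\sigma1)-M(\sigma)|$. It \emph{succeeds} on a real $X\in 2^\omega$ if it is unbounded on the prefixes of $X$. The following notion is due to Bienvenu, Stephan and Teutsch \cite{BST}.

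\begin{defi}[Integer-valued randomness]
A real is integer-valued random if no total computable martingale whose wagers are all integers succeeds on it.
\end{defi}

Recall that a set $A$ is \emph{high} if $\emptyset''\leq_T A'$, and \emph{high$_2$} if $\emptyset'''\leq_T A''$. It is \emph{array computable} if some function $f\leq_{wtt}\emptyset'$ dominates all $A$-computable functions, and \emph{array noncomputable} otherwise \cite{DJS2}.

\subsection{Our results, in context}
Nies, Stephan and Terwijn \cite{NST} showed that every high degree contains a computably random real, and such a real is integer-valued random. Barmpalias, Downey and McInerney \cite{BDM} found c.e.\ degrees of integer-valued randoms in every jump class. Their paper culminates in the theorem that, nevertheless, highness cannot be relaxed by even one level as a sufficient condition.

\begin{thm}[{A high$_2$ degree without randoms; \cite[Theorem 1.8]{BDM}}]\label{th:high2}
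Some high$_2$ c.e.\ degree has no integer-valued random member.
\end{thm}

The proof in \cite{BDM} builds the martingales and controls the double jump at the same time. It is a $\mathbf{0}'''$ tree argument with links, scouting reports, capricious enumeration and restarted requirements. Our main purpose is to replace it by a direct proof of the following result.

\begin{thm}[Omitting randoms while keeping the jump]\label{th:main}
Let $B$ be a c.e.\ set that is not high. There is a c.e.\ set $A\leq_T B$ with $A'\equiv_T B'$ such that no $X\equiv_T A$ is integer-valued random. In fact, for each such $X$ there is a computable martingale with wagers in $\{0,1\}$ that wins infinitely many bets along $X$ and loses none.
\end{thm}

The set $A$ is given by an explicit definition, which mentions neither martingales nor the possible reductions between $A$ and $X$. Theorem \ref{th:high2} follows by taking $B$ to be high$_2$ and not high. We also obtain the exact range of jumps.

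\begin{coro}[Jumps of c.e.\ degrees without randoms]\label{co:jumps}
Let $\mathbf{c}\geq\mathbf{0}'$ be c.e.\ in $\mathbf{0}'$. Then $\mathbf{c}$ is the jump of a c.e.\ degree containing no integer-valued random if and only if $\mathbf{c}\neq\mathbf{0}''$.
\end{coro}

Section \ref{se:contain} proves these three statements. Some of its ideas have earlier sources. Using both reductions between $X$ and $A$ to make a bet safe comes from \cite[Section 5]{BDM}. There the bet is protected by restraints, whereas here it is protected by a second c.e.\ set, disjoint from $A$. Our choice of deadlines is the one used in \cite{NST} to show that non-high Schnorr randoms are Martin-L\"of random. Advisers that never err appear in Tadaki's work on strong predictability \cite{Tadaki}. The way we code $\emptyset'$ goes back to Dekker's deficiency sets \cite{Dekker}. Finally, Lemma \ref{le:split} is an easier relative of the theorem of Downey and Stob \cite{DS} that halves of splittings of maximal sets occur in every jump class. We do not use that theorem.

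In Section \ref{se:compute}, which is independent of Section \ref{se:contain}, we reprove the companion characterization from \cite{BDM}.

\begin{thm}[{Computing randoms; \cite[Theorem 1.7]{BDM}}]\label{th:anc}
The c.e.\ degrees that compute an integer-valued random are exactly the array noncomputable c.e.\ degrees.
\end{thm}

For the harder direction, \cite{BDM} constructs a functional and a family of martingales by a priority argument. We define one martingale and count its losses. We do not revisit the jump inversion theorem of \cite{BDM} or its results on partial martingales. Nor do we have a characterization of the c.e.\ degrees that \emph{contain} integer-valued randoms, which seems the natural next question.

\subsection{Background facts}
Theorem \ref{th:main} relies only on the following consequence of Martin's domination theorem \cite{Martin}.
\begin{itemize}
\item[(A)] If $X$ is not high and $g\leq_T X$ is a function, then there is a strictly increasing computable $f$ with $f(n)\geq g(n)$ for infinitely many $n$.
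\end{itemize}
To deduce Theorem \ref{th:high2} we need a set to start from.
\begin{itemize}
\item[(B)] There is a c.e.\ set that is high$_2$ and not high.
\end{itemize}
This textbook fact is due to Sacks \cite{Sacks}; see \cite[Section VIII.3]{Soare}. Jockusch and Shore \cite{JS} obtain it by iterating a finite injury argument. Since high degrees contain integer-valued randoms, any proof of Theorem \ref{th:high2} must yield (B).

Our notation follows \cite{Soare}. We fix a computable enumeration $(K_s)$ of $K=\emptyset'$, and a computable pairing bijection with $t\leq\pair{i,t}$. For a string $\sigma$, a computation $\Gamma^\sigma(x)$ diverges if it queries a position $\geq|\sigma|$.

\section{Computably enumerable degrees that omit integer-valued randoms}\label{se:contain}
In Section \ref{su:deadline} we choose the deadlines. In Section \ref{su:adviser} we isolate a property of a c.e.\ set that provides an adviser for every real in its degree. In Section \ref{su:split} we define a set with this property and with the required jump.

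\subsection{From predictors to martingales}\label{su:deadline}

\begin{defi}[Predictable reals]
A real $X$ is predictable if there is a partial computable $\pi:2^{<\omega}\to\{0,1\}$ such that $\pi(X\uh n)$ is defined for infinitely many $n$, and equals $X(n)$ whenever it is defined.
\end{defi}

\begin{lem}\label{le:deadline}
If $X$ is predictable and not high, then some computable martingale with wagers in $\{0,1\}$ wins infinitely many bets along $X$ and loses none.
\end{lem}

\begin{proof}
Let $\pi$ witness that $X$ is predictable. Let $g(m)$ be the least $s$ such that $\pi(X\uh n)$ halts within $s$ steps for some $n\in[m,s]$. Then $g$ is total and $g\leq_T X$. Take $f$ as in (A).

The martingale starts with capital $1$. At a string $\sigma$, if its capital is positive and $\pi(\sigma)$ halts within $f(|\sigma|)$ steps, it bets $1$ on the bit $\pi(\sigma)$. Otherwise it passes. This defines a total computable martingale which never loses along $X$.

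For each of the infinitely many $m$ with $g(m)\leq f(m)$, there is an $n\geq m$ such that $\pi(X\uh n)$ halts within $g(m)\leq f(n)$ steps. The martingale bets and wins at all these positions $n$.
\end{proof}

\subsection{From near complements to predictors}\label{su:adviser}

\begin{defi}[Near complements]
A near complement of a c.e.\ set $A$ is a c.e.\ set $D$, disjoint from $A$, such that for every function $u\leq_T A$ there are infinitely many $p$ with $[p,u(p))\subseteq A\cup D$.
\end{defi}

\begin{lem}\label{le:adviser}
If a c.e.\ set $A$ has a near complement, then every $X\equiv_T A$ is predictable.
\end{lem}

\begin{proof}
Let $D$ be a near complement of $A$, and let $\Delta^A=X$ and $\Gamma^X=A$. To compute $\pi(\sigma)$, simulate $\Delta$ on input $|\sigma|$ and return its output, provided this is a bit. When the simulation asks the oracle about $x$, run the following three searches in parallel and use the first answer found:
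\begin{itemize}
\item if $x$ is enumerated into $A$, answer $1$;
\item if $x$ is enumerated into $D$, answer $0$;
\item if $\Gamma^\sigma(x)$ converges, answer with its value.
\end{itemize}
If $\sigma=X\uh n$, then each of these can only give the answer $A(x)$. So the simulation follows the true computation $\Delta^A(n)$, and if $\pi(X\uh n)$ is defined then it equals $X(n)$.

Given $p$, let $n(p)$ be the least $n\geq p$ such that $\Gamma^{X\uh n}(x)$ converges for all $x<p$. Let $u(p)$ be the least number greater than all queries made in the computation $\Delta^A(n(p))$. Since $X\leq_T A$, we have $u\leq_T A$. Hence $[p,u(p))\subseteq A\cup D$ for infinitely many $p$.

For such a $p$, consider the simulation on $\sigma=X\uh n(p)$. The third search terminates on the queries below $p$, and one of the first two terminates on each remaining query. So $\pi(X\uh n(p))$ is defined. As $n(p)\geq p$, this gives infinitely many predictions.
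\end{proof}

\subsection{Near complements with a prescribed jump}\label{su:split}

\begin{lem}\label{le:split}
If $B$ is c.e.\ and $K\not\leq_T B$, then there is a c.e.\ set $A\leq_T B$ which has a near complement and satisfies $A'\equiv_T B'$.
\end{lem}

Informally, column $i$ carries a marker, which comes to rest exactly when $i\in B'$. It moves whenever $\Phi_i^B(i)$ appears to diverge, and then its old position enters $A$. It also moves whenever $K\uh i$ changes, which makes the resting positions too sparse for $A$ to bound. Everything outside $A$, apart from these resting positions, goes into $D$.

\subsubsection*{Construction}
Fix a computable enumeration $(B_s)$ of $B$, and write $\Phi_i^B(i)[s]$ for the computation with oracle $B_s$ run for $s$ steps. Define uniformly computable sets of stages as follows.
\begin{itemize}
\item $U_i$ consists of the $s>0$ such that either $\Phi_i^B(i)[s-1]$ diverges, or it converges and $B_s$ differs from $B_{s-1}$ below its use.
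\item $V_i$ consists of $0$ and the $s>0$ such that $K_s\uh i\neq K_{s-1}\uh i$.
\item $E_i=U_i\cup V_i$.
\end{itemize}
Given $i$ and $t\in E_i$, write $t^+$ for the next element of $E_i$, if there is one. Let
\begin{align*}
A&=\{\pair{i,t}\mid t\in E_i,\ t^+\text{ exists and }t^+\in U_i\},\\
D&=\{\pair{i,t}\mid t\in E_i,\ t^+\text{ exists and }t^+\notin U_i\}\ \cup\ \{\pair{i,t}\mid t\notin E_i\}.
\end{align*}

\subsubsection*{Verification}
The sets $A$ and $D$ are c.e.\ and disjoint, and the complement of their union is
\[
F=\{\pair{i,\max E_i}\mid E_i\text{ is finite}\}.
\]
The set $U_i$ has no element greater than $t$ exactly when $\Phi_i^B(i)[t]$ converges and $B_t$ agrees with $B$ below its use. This condition is decidable from $B$, uniformly in $i$ and $t$. It also shows that $U_i$ is finite if and only if $i\in B'$. Each $V_i$ is finite, the function $v_i=\max V_i$ is computable from $K$, and $K_t\uh i=K\uh i$ for all $t\geq v_i$.

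\smallskip
\emph{First, $A\leq_T B$.} Given $\pair{i,t}$ with $t\in E_i$, ask $B$ whether $U_i$ has an element greater than $t$. If not, then $\pair{i,t}\notin A$. If so, then $t^+$ exists, and we can find it and check whether it lies in $U_i$. It follows that $A'\leq_T B'$ as well.

\smallskip
\emph{Second, $B'\leq_T A'$.} We claim that
\begin{equation}\label{eq:jump}
i\in B'\iff \exists t\geq v_i\ \big(t\in E_i\ \text{ and }\ \pair{i,t}\notin A\big).
\end{equation}
If $i\in B'$, then $E_i$ is finite and $t=\max E_i$ is a witness. If $i\notin B'$, then $E_i$ is infinite. In that case, for each $t\geq v_i$ in $E_i$, the stage $t^+$ exists and exceeds $v_i$. So $t^+\in U_i$ and $\pair{i,t}\in A$. This proves \eqref{eq:jump}. The oracle $A'$ can compute $v_i$ and then decide the right-hand side of \eqref{eq:jump}, which is $\Sigma^0_1$ in $A$.

\smallskip
\emph{Third, $D$ is a near complement of $A$.} Otherwise there are a function $u\leq_T A$ and a number $p_0$ such that $[p,u(p))$ meets $F$ for all $p\geq p_0$. Put $p_{k+1}=u(p_k)$. This sequence is strictly increasing and $A$-computable, and $F$ has at least $k+1$ elements below $p_{k+1}$. Distinct elements of $F$ have distinct first coordinates, so one of these elements is a pair $\pair{i,t}$ with $i\geq k$. Then
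\[
v_i\leq t\leq\pair{i,t}<p_{k+1},\qquad\text{and so}\qquad K_{p_{k+1}}\uh k=K\uh k.
\]
Thus $K\leq_T A\leq_T B$, contrary to the hypothesis. This completes the proof of Lemma \ref{le:split}.\qed

\subsection{Proofs of Theorems \ref{th:main} and \ref{th:high2}, and of Corollary \ref{co:jumps}}

\begin{proof}[Proof of Theorem \ref{th:main}]
Since $B$ is not high, it does not compute $K$. Take $A$ from Lemma \ref{le:split}. Any $X\equiv_T A$ is predictable by Lemma \ref{le:adviser}, and is not high because $X\leq_T B$. Lemma \ref{le:deadline} supplies the martingale.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:high2}]
Apply Theorem \ref{th:main} to a set $B$ as in (B). Then $A''\equiv_T B''\equiv_T\emptyset'''$, so the degree of $A$ is high$_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:jumps}]
By the Sacks jump theorem \cite{Sacks}, every $\mathbf{c}\geq\mathbf{0}'$ that is c.e.\ in $\mathbf{0}'$ is the degree of $B'$ for some c.e.\ set $B$. If $\mathbf{c}\neq\mathbf{0}''$, then $B$ is not high and Theorem \ref{th:main} applies. On the other hand, a degree with jump $\mathbf{0}''$ is high, so it contains a computably random real by \cite{NST}.
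\end{proof}

\subsection{Two further consequences}
Lemma \ref{le:deadline} also yields the fact that left-c.e.\ integer-valued randoms are high, which is one direction of \cite[Theorem 1.6]{BDM}. Let $X$ be noncomputable, with a computable approximation $(X_s)$ that is lexicographically nondecreasing. Put $\pi(\sigma)=1$ if $\sigma1\prec X_s$ for some $s$. Then $\pi(X\uh n)$ is defined exactly when $X(n)=1$, so $X$ is predictable.

Next, suppose that a maximal set is split into disjoint c.e.\ sets $A$ and $D$. The principal function of the complement of a maximal set dominates every computable function \cite{Martin}. If $D$ is not a near complement of $A$, then a sequence $(p_{k+1})$ as in the proof of Lemma \ref{le:split} is an $A$-computable bound on this function, so $A$ is high by (A). Together with Lemmas \ref{le:deadline} and \ref{le:adviser} and \cite{NST}, this shows that \emph{the degree of a half of a splitting of a maximal set contains an integer-valued random if and only if it is high}.

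\section{Computably enumerable degrees that compute integer-valued randoms}\label{se:compute}
We now prove Theorem \ref{th:anc}. Besides (A) and the modulus lemma, we use two standard facts about array computability; see also \cite{DH}.
\begin{itemize}
\item[(C)] Let $A$ be c.e.\ and array computable. Then $A$ is low$_2$, and hence not high \cite{DJS1,DJS2}. Moreover, for every function $g\leq_T A$ there are uniformly c.e.\ sets $T_j$ with $g(j)\in T_j$ and $|T_j|\leq j+1$ for all $j$ \cite{Ishm,TZ}.
\item[(D)] Every array noncomputable set computes a $pb$-generic real \cite{DJS2}. Such a real has a prefix in the range of each map $h:2^{<\omega}\to2^{<\omega}$ that satisfies $h(\sigma)\succeq\sigma$ for all $\sigma$ and has a computable approximation with a primitive recursive bound on the number of changes.
\end{itemize}

\subsection{The array computable case}
Let $A$ be c.e.\ and array computable, and let $X\leq_T A$. We show that a computable martingale with wagers in $\{0,1\}$ succeeds on $X$. This time some bets may be lost, but the sets $T_j$ will ensure that losses are rare.

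\subsubsection*{Construction}
By the modulus lemma there are a computable approximation $(Y_s)$ to $X$ and a function $\mu\leq_T A$ such that $Y_s\uh(n+1)\prec X$ for all $s\geq\mu(n)$. By (A) and (C) there is a strictly increasing computable $f$ with $f(n)\geq\mu(n)$ for infinitely many $n$. Put
\[
X_s=Y_{f(s)},\qquad \tau_n=X_n\uh(n+1),\qquad
G_s=\{n\mid \tau_n\prec X_t\text{ whenever }n\leq t\leq s\}.
\]
The sets $G_s$ are uniformly computable, cofinite and decreasing. Their intersection $G$ is infinite, since it contains every $n$ with $f(n)\geq\mu(n)$. Also $G\leq_T A$, since $n\in G$ if and only if $n\in G_{\max\{n,\mu(n)\}}$.

Let $g(j)$ and $g_s(j)$ be the $2^j$-th smallest elements of $G$ and $G_s$ respectively. Then $g\leq_T A$ and $g(j)=\lim_s g_s(j)$. Take $(T_j)$ as in (C). By searching, we can compute stages $s_0<s_1<\cdots$ such that
\begin{equation}\label{eq:trace}
g_{s_n}(j)\in T_j\quad\text{for all }j\leq n.
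\end{equation}
Note that $s_n\geq n$. The martingale starts with an integer capital $c$, to be chosen below. At a string $\sigma$ of length $n$, it bets $1$ on the last bit of $\tau_n$ if $n\in G_{s_n}$, $\sigma=\tau_n\uh n$, and its capital is positive. Otherwise it passes.

\subsubsection*{Verification}
Call $n$ a \emph{play} if $n\in G_{s_n}$ and $\tau_n\uh n\prec X$. A play $n$ is a \emph{win} if $\tau_n\prec X$, and a \emph{loss} otherwise. Every element of $G$ is a win, so there are infinitely many wins. The main observation is that
\begin{equation}\label{eq:wins}
\text{if $n$ is a play, then every $m<n$ in $G_{s_n}$ is a win.}
\end{equation}
Indeed, $m\in G_{s_n}\subseteq G_{s_m}$. Also $\tau_m\prec X_n$, because $m\leq n\leq s_n$. Hence $\tau_m\preceq X_n\uh n=\tau_n\uh n\prec X$.

Define the \emph{level} of a play $n$ to be the least $j$ such that $|G_{s_n}\cap[0,n]|\leq 2^j$. It is at most $n$. Suppose that $n<n'$ are losses of the same level $j$. Then $n$ is among the first $2^j$ elements of $G_{s_n}$, while $n\notin G_{s_{n'}}$ by \eqref{eq:wins}. Since $G_{s_{n'}}\subseteq G_{s_n}$, we get $g_{s_n}(j)<g_{s_{n'}}(j)$. Both numbers lie in $T_j$ by \eqref{eq:trace}. So there are at most $j+1$ losses of level $j$.

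Now suppose that there are exactly $w$ wins below some position $N$. By \eqref{eq:wins}, each loss $n<N$ satisfies $|G_{s_n}\cap[0,n]|\leq w+1$, and so has level at most $\lceil\log_2(w+1)\rceil$. Therefore, below $N$, the number of wins minus the number of losses is at least
\[
w-\big(\lceil\log_2(w+1)\rceil+1\big)^2.
\]
This expression tends to infinity with $w$, so we may choose $c$ such that it exceeds $-c$ for all $w$. By induction on $N$, the capital along $X$ stays positive and the martingale bets at every play. Since there are infinitely many wins, it succeeds on $X$.

\subsection{The array noncomputable case}
This direction is already short in \cite[Section 2.1]{BDM}, where it builds on \cite[Lemma 4]{BST}. We recall the argument for completeness.

Let $M$ be a computable martingale with integer wagers, and let the integer $c$ bound its initial capital. To approximate $h(\sigma)$, start with $\sigma$. Whenever we find an extension of the current string on which $M$ is smaller, move to that extension. Each move lowers the capital by at least $1$, so there are at most $M(\sigma)\leq c\cdot2^{|\sigma|}$ moves. No extension of the final string $h(\sigma)$ has smaller capital, so by the martingale equation $M$ is constant above $h(\sigma)$.

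A $pb$-generic real extends some $h(\sigma)$, and so $M$ does not succeed on it. By (D), every array noncomputable set therefore computes an integer-valued random. This completes the proof of Theorem \ref{th:anc}.

\end{document}
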